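\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\Db}{\overline{\mathfrak D}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\jj}{\mathsf{j}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{A short proof of the jump theorem in quaternionic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggesi, Pertici and Tomassini proved that a smooth admissible function on a
hypersurface splitting a convex domain of $\HH^2$ is the jump of two
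$\HH$-holomorphic functions. We give a short proof which uses no previous
result of quaternionic analysis. The formal part is reduced to the Cauchy
problem for the laplacian, and the nonhomogeneous Cauchy-Riemann-Fueter system
is solved by averaging solutions of ordinary $\db$-equations. We also obtain
their extension theorem in a half-space by a single convolution.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the boundary values of $\HH$-\emph{holomorphic} functions
of two quaternionic variables, the solutions of the Cauchy-Riemann-Fueter
system $\Db F=0$. Their traces on a hypersurface satisfy tangential equations
of the first and of the second order, whose solutions are called
\emph{admissible} (see Subsection~\ref{s:adm}). Our purpose is to give a short
proof of the converse statements, due to Maggesi, Pertici and
Tomassini~\cite[Theorems~2.9 and~2.11]{MPT}.

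As in~\cite{MPT}, we call $(S,U^+,U^-)$ a \emph{domain splitting} of $\Omega$
when $\Omega$ is the disjoint union of a nonempty smooth hypersurface $S$ and
of two open sets $U^\pm$, each having $S$ as its boundary in $\Omega$.
A \emph{smooth jump} is a function of the form $F^+|_S-F^-|_S$, with $F^\pm$
$\HH$-holomorphic in $U^\pm$ and smooth up to $S$. Smooth always means
$C^\infty$.

\begin{teo*}
If $(S,U^+,U^-)$ is a domain splitting of a convex domain
$\Omega\subset\HH^2$, every smooth admissible function $f:S\to\HH$ is a smooth
jump.
\end{teo*}

\begin{teo*}
Let $\Sigma$ be an open half-space of $\HH^2$, or $\HH^2$ itself. Suppose that
a connected smooth hypersurface $S$, closed in $\Sigma$, divides $\Sigma$ into
two connected components $D$, $W$, and that $D$ is bounded. Then every smooth
admissible function on $S$ is the trace of a function $\HH$-holomorphic in $D$
and smooth up to $S$.
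\end{teo*}

The scheme for proving such results goes back to Andreotti and Hill~\cite{AH}.
The work lies in two steps:
\begin{itemize}
\item[a)] extending $f$ to a function $G$ such that $\Db G$ vanishes to
infinite order on $S$;
\item[b)] solving $\Db u=g$ on a convex domain.
\end{itemize}
In~\cite{MPT}, step a) takes three propositions, in which $G$ is corrected one
order at a time by means of the second-order compatibility equations.
Wang~\cite{W22} later derived it from his construction of the boundary complex
of the Cauchy-Fueter complex. Step b) is quoted in~\cite{MPT}
from~\cite{ABLSS}, and rests on the computation of the syzygies of $\Db$ and
on the Ehrenpreis-Palamodov theory. We simplify both steps.

The note has two sections.

In Section~\ref{s:gen}, after fixing the notation, we carry out b)
(Theorem~\ref{t:solve}). We solve two ordinary $\db$-equations depending on a
point of the sphere $\Sph$, and take the mean value. The theorem is
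known~\cite{ABLSS,W10}, and the idea of using all the complex structures of
$\HH^2$ at once is that of the Penrose transform, for which see
Baston~\cite{Ba}, Wang~\cite{W10} and Sala\v c~\cite{Sa}. The last paper
announces an $L^2$ proof that the relevant cohomology group of the twistor
space vanishes over pseudoconvex domains. Our computation can be viewed as an
elementary form of this vanishing in the convex case; it needs neither the
twistor space nor cohomology.

In Section~\ref{s:jump} we carry out a) (Proposition~\ref{p:flat}) and deduce
the two theorems. The point is to impose on $G$ only the determined equation
$\Delta G=0$, to infinite order on $S$, which meets no obstruction.
Admissibility then forces the Cauchy data of $\Db G$ to vanish, and formal
uniqueness does the rest. A reader who takes b) as known, as is done
in~\cite{MPT}, may skip the proofs of Section~\ref{s:gen}. The second theorem,
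obtained in~\cite{MPT} from the first through the Kontinuit\"atssatz, does not
depend on b) at all.

Apart from elementary analysis and the basic properties of the laplacian, we
use only Borel's lemma and the solvability of $\db$ on bounded convex domains
of $\CC^4$. We do not discuss the continuous and octonionic variants
considered in~\cite{MPT}.

\section{Generalities}\label{s:gen}

\subsection{Fueter operators}

Let $\ii_0=1$, $\ii_1=\ii$, $\ii_2=\jj$, $\ii_3=\mathsf k$, and write
$q_1=\sum x_\alpha\ii_\alpha$, $q_2=\sum y_\alpha\ii_\alpha$. For an
$\HH$-valued function $F$ we set
\[
\frac{\partial F}{\partial\overline q_1}
=\sum_{\alpha=0}^3\ii_\alpha\frac{\partial F}{\partial x_\alpha},\qquad
\frac{\partial F}{\partial q_1}
=\sum_{\alpha=0}^3\bar\ii_\alpha\frac{\partial F}{\partial x_\alpha},
\]
and likewise for $q_2$. The product of $\partial/\partial q_s$ and
$\partial/\partial\overline q_s$, in either order, is the laplacian $\Delta_s$
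in the variable $q_s$. We put $\Delta=\Delta_1+\Delta_2$ and
$\Db F=(\partial F/\partial\overline q_1,\partial F/\partial\overline q_2)$.
The solutions of $\Db F=0$ are the $\HH$-\emph{holomorphic} functions. They
are harmonic, hence real analytic.

\subsection{A sphere of \texorpdfstring{$\db$}{dbar}-operators}

Identify $\HH^2$ with $\CC^4$ by $q_s=z_s+\jj w_s$. Then
$\partial/\partial\overline q_s
=2(\partial_{\bar z_s}+\jj\,\partial_{\bar w_s})$, and for complex-valued
$u'$, $u''$,
\[
\frac12\,\frac{\partial(u'+\jj u'')}{\partial\overline q_s}
=(\partial_{\bar z_s}u'-\partial_{w_s}u'')
+\jj\,(\partial_{\bar w_s}u'+\partial_{z_s}u'').
\]
Following~\cite{WW}, consider on $(0,p)$-forms the operators
\[
d_0=\db=\sum_s(\dd\bar z_s\wedge\partial_{\bar z_s}
+\dd\bar w_s\wedge\partial_{\bar w_s}),\qquad
d_1=\sum_s(-\dd\bar z_s\wedge\partial_{w_s}
+\dd\bar w_s\wedge\partial_{z_s}).
\]
Their coefficients are constant, so $d_0^2=d_1^2=d_0d_1+d_1d_0=0$. We identify
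an $\HH^2$-valued map $g$, with components $g_s=2(g_s'+\jj g_s'')$, with the
complex $(0,1)$-form $\sum_s(g_s'\,\dd\bar z_s+g_s''\,\dd\bar w_s)$. Thus
\begin{equation}\label{e:D}
\Db(u'+\jj u'')=d_0u'+d_1u'',\qquad d_0d_1\Db=0.
\end{equation}

For $\lambda=(\lambda_0,\lambda_1)$ in the unit sphere $\Sph\subset\CC^2$, let
\[
\db_\lambda=\lambda_0d_0+\lambda_1d_1.
\]
This is the usual $\db$ in rotated coordinates. Indeed, let $R_\lambda$ be the
right multiplication by the unit quaternion $\bar\lambda_0-\jj\lambda_1$, that
is,
\[
R_\lambda:(z_s,w_s)\longmapsto
(\bar\lambda_0z_s+\lambda_1\bar w_s,\ \bar\lambda_0w_s-\lambda_1\bar z_s),
\qquad s=1,2.
\]
If $\varphi\circ R_\lambda$ denotes the form obtained by composing the
coefficients of $\varphi$ with $R_\lambda$, the chain rule gives
\begin{equation}\label{e:rot}
\db(\varphi\circ R_\lambda)=(\db_\lambda\varphi)\circ R_\lambda.
\end{equation}

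We shall use the following classical fact. \emph{If $C\subset\CC^4$ is a
bounded convex domain and $p\ge1$, there is a linear operator $T$ from the
$\db$-closed $(0,p)$-forms smooth on $\overline C$ to the $(0,p-1)$-forms
smooth on $C$, continuous in the $C^\infty$ topologies, such that
$\db\,T\psi=\psi$.} One takes for $T\psi$ the solution of least $L^2$ norm. It
exists, and $T$ is $L^2$-bounded, by~\cite[Theorem~2.2.3]{H65}. By minimality,
$T\psi$ is annihilated by the formal adjoint $\vartheta$ of $\db$. Hence
$\Delta T\psi$ is a constant multiple of $\vartheta\psi$, and the interior
estimates for $\Delta$ give the continuity.

A family of forms $\psi_\lambda$, $\lambda\in\Sph$, is called \emph{smooth} if
its coefficients are smooth in $(\lambda,q)$.

\begin{lem}\label{l:family}
Let $V\Subset V'$ be convex domains and $\psi_\lambda$ a smooth family of
$(0,p)$-forms on $V'$, $p\ge1$, with $\db_\lambda\psi_\lambda=0$. Then
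$\psi_\lambda=\db_\lambda\varphi_\lambda$ on $V$ for a smooth family
$\varphi_\lambda$.
\end{lem}

\begin{proof}
Given $\mu\in\Sph$, choose a convex domain $C$ such that
$V\Subset R_\mu C\Subset V'$. The same inclusions hold for $\lambda$ near
$\mu$. For these $\lambda$, by~\eqref{e:rot},
$\varphi_\lambda=\big(T(\psi_\lambda\circ R_\lambda)\big)\circ R_\lambda^{-1}$
is a solution, and it is smooth in $(\lambda,q)$ because $T$ is a fixed
continuous linear operator. Since $\db_\lambda$ contains no derivative in
$\lambda$, these solutions can be patched by a partition of unity on $\Sph$.
\end{proof}

\subsection{The \texorpdfstring{$\Db$}{Dbar}-problem on convex domains}

We need a Runge lemma, proved by the dilation argument which is familiar for
star-shaped domains of $\CC^n$.

\begin{lem}\label{l:runge}
A function $h$, $\HH$-holomorphic in a convex domain $V$, is a uniform limit
of $\HH$-holomorphic polynomials on every compact set $K\subset V$.
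\end{lem}

\begin{proof}
Assume $0\in V$, and let $m$ be an $\RR^4$-valued measure on $K$ annihilating
these polynomials. The function $t\mapsto\int_Kh(tq)\cdot\dd m(q)$ is real
analytic near $[0,1]$. It vanishes for small $t$, because the homogeneous
terms of the Taylor series of $h$ at $0$ are $\HH$-holomorphic. Hence it
vanishes at $t=1$, and the Hahn-Banach theorem applies.
\end{proof}

\begin{teo}\label{t:solve}
Let $\Omega\subset\HH^2$ be a convex domain and $g:\Omega\to\HH^2$ a smooth
map with $d_0d_1g=0$. Then $g=\Db u$ for a smooth function $u:\Omega\to\HH$.
\end{teo}

\begin{proof}
We first solve the equation on a convex domain $V\Subset\Omega$. The vector
field
\[
L=\lambda_0\frac{\partial}{\partial\bar\lambda_1}
-\lambda_1\frac{\partial}{\partial\bar\lambda_0}
\]
is tangent to $\Sph$ and commutes with $\db_\lambda$. Its real and imaginary
parts are linear fields tangent to the sphere, so they generate rotations.
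Hence $\int Lh\,\dd\sigma=0$ for every smooth $h$, where $\sigma$ is the
invariant probability measure on $\Sph$.

The forms $\psi_\lambda=\bar\lambda_1d_0g-\bar\lambda_0d_1g$ satisfy
\[
\db_\lambda\psi_\lambda=-d_0d_1g=0,\qquad L\psi_\lambda=\db_\lambda g.
\]
By Lemma~\ref{l:family}, $\psi_\lambda=\db_\lambda\varphi_\lambda$ on a convex
neighborhood of $\overline V$. Applying $L$, we find
$\db_\lambda(g-L\varphi_\lambda)=0$. By Lemma~\ref{l:family} again, there is a
smooth family of functions $v_\lambda$ on $V$ such that
\[
g-L\varphi_\lambda=\db_\lambda v_\lambda
=d_0(\lambda_0v_\lambda)+d_1(\lambda_1v_\lambda).
\]
Integrating over $\Sph$ and using~\eqref{e:D}, we get
\[
g=\Db\int_{\Sph}(\lambda_0+\jj\lambda_1)\,v_\lambda\,\dd\sigma(\lambda)
\qquad\text{on }V.
\]

Now exhaust $\Omega$ by convex domains $V_1\Subset V_2\Subset\cdots$, and let
$u_k$ be a solution on $V_{k+1}$. There $u_{k+1}-u_k$ is $\HH$-holomorphic.
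By Lemma~\ref{l:runge}, after subtracting $\HH$-holomorphic polynomials from
$u_2,u_3,\dots$ in turn, we may assume $|u_{k+1}-u_k|\le2^{-k}$ on $V_k$. Let
$u=\lim u_k$. On $V_k$ the difference $u-u_k$ is a uniform limit of
$\HH$-holomorphic functions. These being harmonic, their derivatives converge
too. Thus $u$ is smooth and $\Db u=g$.
\end{proof}

\section{Jumps and boundary values of
\texorpdfstring{$\HH$}{H}-holomorphic functions}\label{s:jump}

Let $(S,U^+,U^-)$ be a domain splitting of a domain $\Omega\subset\HH^2$, not
necessarily convex, and let $\nu=(\nu_1,\nu_2)\in\HH^2$ be the unit normal to
$S$ pointing into $U^+$. The letter $\xi$ stands for any of the eight real
coordinates $x_\alpha$, $y_\alpha$, and $\nu^\xi$ for the corresponding real
component of $\nu$. For $a\in\HH^2$ we put
$\langle\nu,a\rangle=\overline\nu_1a_1+\overline\nu_2a_2$, so that
$\langle\nu,\nu B\rangle=B$ for $B\in\HH$.

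\subsection{CRF and admissible functions}\label{s:adm}

If a smooth function $h$ vanishes on $S$, then
$\partial_\xi h=\nu^\xi\partial_\nu h$ on $S$, and therefore
\begin{equation}\label{e:zero}
\frac{\partial h}{\partial\overline q_s}=\nu_s\,\partial_\nu h,\qquad
\frac{\partial h}{\partial q_s}=\overline\nu_s\,\partial_\nu h
\qquad\text{on }S.
\end{equation}

We recall the definitions of~\cite{MPT}. Let $f:S\to\HH$ be smooth and let $F$
be a smooth extension of $f$. One says that $f$ is a \emph{CRF function} if
\begin{equation}\label{e:crf}
\Db F|_S=\nu B\qquad\text{for some }B:S\to\HH,
\end{equation}
and one sets
\begin{equation}\label{e:perp}
f^\perp=\partial_\nu F-\langle\nu,\Db F\rangle\qquad\text{on }S.
\end{equation}
By~\eqref{e:zero}, neither the condition~\eqref{e:crf} nor the function
$f^\perp$ depends on the choice of $F$. Let
$f_{(\xi)}=\tau_\xi f+\nu^\xi f^\perp$, where
$\tau_\xi=\partial_\xi-\nu^\xi\partial_\nu$ is the tangential part of
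$\partial_\xi$. In other words,
\begin{equation}\label{e:der}
f_{(\xi)}=\partial_\xi F|_S\qquad
\text{for every extension $F$ with }\partial_\nu F=f^\perp.
\end{equation}
The function $f$ is \emph{admissible} if $f$ and the eight functions
$f_{(\xi)}$ are CRF.

\begin{rem}
Only the notation differs from that of~\cite{MPT}. There the CRF condition is
written $\Db F=\rho A+\Db\rho\cdot B$, with $\rho$ a defining function of $S$.
This is~\eqref{e:crf}, since $\Db\rho$ is the gradient of $\rho$. The function
$f^\perp$ is introduced there by
\[
f^\perp\omega=-\tfrac12\big(\overline{\dd q}_1\wedge\dd q_1\wedge\dd y
+\dd x\wedge\overline{\dd q}_2\wedge\dd q_2\big)\big|_S\wedge\dd f,
\]
where $\dd x$, $\dd y$ are the volume forms of the two factors $\HH$, and
$\omega$ is that of $S$, oriented so that $\star\dd\xi|_S=-\nu^\xi\omega$.
Multiplying out, one finds
\[
\tfrac12\,\overline{\dd q}_1\wedge\dd q_1\wedge\dd y\wedge\dd x_\alpha
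=\star\dd x_\alpha-\sum_\beta\bar\ii_\beta\ii_\alpha\,{\star\dd x_\beta},
\]
which restricts to $-(\nu^{x_\alpha}-\overline\nu_1\ii_\alpha)\,\omega$.
Together with the same identity for $q_2$, this gives~\eqref{e:perp}.
\end{rem}

\subsection{Flat extensions}

A smooth map is \emph{flat} if it vanishes on $S$ with all its derivatives.
The next lemma is the standard formal solution of the Cauchy problem for
$\Delta$.

\begin{lem}\label{l:cauchy}
Given smooth functions $f_0,f_1:S\to\HH$, there is a smooth $G:\Omega\to\HH$
such that $G=f_0$ and $\partial_\nu G=f_1$ on $S$, and $\Delta G$ is flat. If
$f_0=f_1=0$, every such $G$ is flat.
\end{lem}

\begin{proof}
In the coordinates $(p,t)\mapsto p+t\nu(p)$ near $S$, we have
$\Delta=\partial_t^2+Q$, where $Q$ has order at most one in $t$. Flatness of
$\Delta G$ means that
\[
\partial_t^{k+2}G=-\partial_t^kQG\quad\text{on }S,\qquad k\ge0.
\]
The right-hand side involves only the functions $f_j=\partial_t^jG|_S$ with
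$j\le k+1$ and their derivatives along $S$. So these equations define
$f_2,f_3,\dots$ recursively and linearly from $f_0,f_1$, which proves the
second assertion. By Borel's lemma~\cite[Theorem~1.2.6]{H90}, any sequence of
smooth functions $f_j$ is, near a given point of $S$, the sequence of normal
derivatives of a smooth function. These local functions agree to infinite
order along $S$, which is closed in $\Omega$, so a partition of unity on
$\Omega$ produces $G$.
\end{proof}

\begin{pro}\label{p:flat}
A smooth admissible function $f:S\to\HH$ has a smooth extension
$G:\Omega\to\HH$ such that $\Db G$ is flat.
\end{pro}

\begin{proof}
Take $G$ as in Lemma~\ref{l:cauchy}, with $f_0=f$ and $f_1=f^\perp$, and let
$g=\Db G$. Then $\Delta g=\Db\Delta G$ is flat. By the same lemma, applied to
$g_1$ and $g_2$, it is enough to show that $g=\partial_\nu g=0$ on $S$.

Since $f$ is CRF, $g=\nu B$ on $S$, and by~\eqref{e:perp}
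\[
B=\langle\nu,g\rangle=\partial_\nu G-f^\perp=0.
\]
By~\eqref{e:der}, $\partial_\xi G$ extends the CRF function $f_{(\xi)}$, so
$\partial_\xi g=\Db\,\partial_\xi G=\nu B_\xi$ on $S$. Hence
$\partial_\nu g=\nu B'$, with $B'=\sum_\xi\nu^\xi B_\xi$. As $g$ vanishes on
$S$, \eqref{e:zero} gives
\[
B'=\langle\nu,\partial_\nu g\rangle
=\frac{\partial g_1}{\partial q_1}+\frac{\partial g_2}{\partial q_2}
=\Delta G=0\qquad\text{on }S.\qedhere
\]
\end{proof}

Let $\chi$ be the characteristic function of $U^+$. Since $\Db G$ is flat,
\begin{equation}\label{e:cut}
\eta:=\chi\,\Db G\ \text{ is smooth in $\Omega$, and }\ P\eta=\chi\,P\Db G
\end{equation}
for every linear differential operator $P$ with constant coefficients.

\subsection{The Riemann-Hilbert problem}

\begin{teo}\label{t:jump}
If $(S,U^+,U^-)$ is a domain splitting of a convex domain
$\Omega\subset\HH^2$, every smooth admissible function $f:S\to\HH$ is a smooth
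jump.
\end{teo}

\begin{proof}
Take $G$ from Proposition~\ref{p:flat}. By~\eqref{e:cut} and~\eqref{e:D},
$d_0d_1\eta=0$, so Theorem~\ref{t:solve} gives a smooth $u$ with $\Db u=\eta$
in $\Omega$. The functions $F^+=G-u$ and $F^-=-u$ are smooth in $\Omega$ and
$\HH$-holomorphic in $U^+$ and $U^-$ respectively, and $F^+-F^-=f$ on $S$.
\end{proof}

\subsection{The Dirichlet problem}

When $\eta$ has bounded support, Theorem~\ref{t:solve} can be replaced by a
convolution in one variable. This is the device of Ehrenpreis' proof of the
Hartogs theorem~\cite{Eh}; for the quaternionic Hartogs theorem see
Pertici~\cite{Pe}.

\begin{teo}\label{t:ext}
Let $\Sigma$ be an open half-space of $\HH^2$, or $\HH^2$ itself. Suppose that
a connected smooth hypersurface $S$, closed in $\Sigma$, divides $\Sigma$ into
two connected components $D$, $W$, and that $D$ is bounded. Then every smooth
admissible function $f$ on $S$ is the trace of a function $\HH$-holomorphic in
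$D$ and smooth up to $S$.
\end{teo}

\begin{proof}
The boundaries of $D$ and $W$ in $\Sigma$ are nonempty, open and closed in
$S$. Hence $(S,D,W)$ is a domain splitting of $\Sigma$, and
Proposition~\ref{p:flat} gives an extension $G$ of $f$ with $\Db G$ flat.

For a quaternionic unitary matrix $A$, acting on the left, we have
$\Db(F\circ A)=A^{-1}(\Db F)\circ A$. Indeed, for real $F$ this is the
transformation rule of the gradient, and both sides are right $\HH$-linear in
$F$. Such matrices act transitively on unit vectors, so after a rotation and a
translation we may assume that $\Sigma$ is $\{y_3>0\}$ or $\HH^2$.

Let $\eta$ be as in~\eqref{e:cut}, with $U^+=D$. It vanishes outside a bounded
set, and
\[
\frac{\partial}{\partial\overline q_s}\frac{\partial\eta_1}{\partial q_1}
=\chi\,\frac{\partial(\Delta_1G)}{\partial\overline q_s}
=\Delta_1\eta_s,\qquad s=1,2.
\]
Let $N=-(4\pi^2|q_1|^2)^{-1}$ be the fundamental solution of $\Delta_1$, and
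set $u=N*(\partial\eta_1/\partial q_1)$, the convolution being taken in $q_1$
only. Then $u$ is smooth in $\Sigma$ and
$\partial u/\partial\overline q_s=N*\Delta_1\eta_s=\eta_s$. In particular $u$
is $\HH$-holomorphic in $W$. It vanishes for large $|q_2|$, hence on the
connected set $W$, hence on $S$. The required function is $G-u$.
\end{proof}

The case $\Sigma=\HH^2$ solves the Dirichlet problem on a bounded domain with
connected smooth boundary, which is~\cite[Theorem~2.10]{MPT}.

\begin{rem}
If the index $s$ runs from $1$ to $n\ge2$, and admissibility is defined
by~\eqref{e:crf}--\eqref{e:der}, the same proofs give Theorems~\ref{t:solve},
\ref{t:jump} and~\ref{t:ext} in $\HH^n$.
\end{rem}

\begin{thebibliography}{ABLSS}

\bibitem[ABLSS]{ABLSS}
W.~W. Adams, C.~A. Berenstein, P.~Loustaunau, I.~Sabadini and D.~C. Struppa,
\emph{Regular functions of several quaternionic variables and the
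Cauchy-Fueter complex}, J. Geom. Anal. \textbf{9} (1999), 1--15.

\bibitem[AH]{AH}
A.~Andreotti and C.~D. Hill, \emph{E.~E.~Levi convexity and the Hans Lewy
problem. I. Reduction to vanishing theorems}, Ann. Scuola Norm. Sup. Pisa (3)
\textbf{26} (1972), 325--363.

\bibitem[Ba]{Ba}
R.~J. Baston, \emph{Quaternionic complexes}, J. Geom. Phys. \textbf{8} (1992),
29--52.

\bibitem[Eh]{Eh}
L.~Ehrenpreis, \emph{A new proof and an extension of Hartogs' theorem}, Bull.
Amer. Math. Soc. \textbf{67} (1961), 507--509.

\bibitem[H1]{H65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$
operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[H2]{H90}
L.~H\"ormander, \emph{The analysis of linear partial differential
operators~I}, 2nd ed., Springer, 1990.

\bibitem[MPT]{MPT}
M.~Maggesi, D.~Pertici and G.~Tomassini, \emph{Extension and tangential CRF
conditions in quaternionic analysis}, arXiv:1909.12751 (2019).

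\bibitem[Pe]{Pe}
D.~Pertici, \emph{Funzioni regolari di pi\`u variabili quaternioniche}, Ann.
Mat. Pura Appl. (4) \textbf{151} (1988), 39--65.

\bibitem[Sa]{Sa}
T.~Sala\v c, \emph{Monogenic hull for the $n$-Cauchy-Fueter operator and
twistor theory}, arXiv:1806.06797 (2018).

\bibitem[WW]{WW}
D.~Wan and W.~Wang, \emph{On the quaternionic Monge-Amp\`ere operator, closed
positive currents and Lelong-Jensen type formula on the quaternionic space},
Bull. Sci. Math. \textbf{141} (2017), 267--311.

\bibitem[W1]{W10}
W.~Wang, \emph{The $k$-Cauchy-Fueter complex, Penrose transformation and
Hartogs phenomenon for quaternionic $k$-regular functions}, J. Geom. Phys.
\textbf{60} (2010), 513--530.

\bibitem[W2]{W22}
W.~Wang, \emph{On the boundary complex of the $k$-Cauchy-Fueter complex},
arXiv:2210.13656 (2022).

\end{thebibliography}

\end{document}
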